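\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Div}{\operatorname{div}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Lipschitz estimates and growth rates for evolving spirals]{Uniform Lipschitz estimates and pointwise growth rates for level-set forced mean curvature flows with evolving spirals}
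\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the level-set forced mean curvature flow that models crystal growth by screw dislocations. For an arbitrary positive forcing term $c$, all solutions are Lipschitz uniformly in time if and only if the crystal grows at a single positive rate, up to a bounded error. This happens whenever there is no stable stationary curve. If $|Dc|<c^2$, and so for every constant forcing term in every domain, the growth rate exists at each point and takes finitely many values. An example shows that it need not be constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A spiral crystal growth model}
In the theory of Burton, Cabrera and Frank \cite{BCF}, a crystal surface grows through the lateral motion of steps attached to screw dislocations. After a normalization, a step moves with normal velocity $\kappa+c(x)$, where $\kappa$ is its curvature and $c$ is the speed of a straight step. We use the level-set formulation of Ohtsuka \cite{Oh}, in the setting of Mitake and Tran \cite{MT}.

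Let $\ol B(a_1,r),\dots,\ol B(a_N,r)$, $N\geq1$, be disjoint discs in a smooth bounded domain $\Omega\subset\R^2$. We call them holes. Given $m_j\in\Z\setminus\{0\}$, put
\[
W=\Omega\setminus\bigcup_{j=1}^N\ol B(a_j,r),\qquad \theta(x)=\sum_{j=1}^N m_j\arg(x-a_j).
\]
The function $\theta$ is multi-valued, but $D\theta$ is a smooth vector field on $\ol W$. The steps are the curves on which $u-\theta\in2\pi\Z$, where $u$ is the viscosity solution to
\begin{equation}\label{eq:C}
\begin{cases}
u_t=F[u]:=|D(u-\theta)|\left(\Div\left(\frac{D(u-\theta)}{|D(u-\theta)|}\right)+c(x)\right)&\text{in }W\times(0,\infty),\\
D(u-\theta)\cdot\bn=0&\text{on }\partial W\times(0,\infty),\\
u(\cdot,0)=u_0&\text{on }\ol W.
\end{cases}
\end{equation}
Here $\bn$ is the outer unit normal. As in \cite{MT}, we always assume that $c\in C^1(\ol W,(0,\infty))$ and that $u_0$ is \emph{admissible}, meaning that $u_0\in C^2(\ol W)$ and $D(u_0-\theta)\cdot\bn=0$ on $\partial W$. By the comparison principle, any two solutions differ by a bounded function. The height of the crystal is a constant multiple of $u$ plus a bounded function, so our results on the growth of $u$ apply to it as well.

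\subsection{Main results}
Mitake and Tran \cite[Theorems 1.1 and 1.3]{MT} proved that
\[
S_c=\lim_{t\to\infty}\frac1t\max_{\ol W}u(\cdot,t)
\]
exists. They also proved that $u$ is Lipschitz uniformly in time, and hence that $u/t\to S_c$ uniformly, provided that
\begin{equation}\label{eq:MT}
c^2-2|Dc|-2C_0c-\frac{8C_0}{K_0}>0\qquad\text{on }\ol W.
\end{equation}
Here $-C_0$ is the minimum of the curvature of $\partial W$, and each point of $\partial W$ is touched by a ball of diameter $K_0$ contained in $W$. Since $C_0\geq1/r$, this condition forces $c>2/r$ and so excludes small holes.

Our first result replaces \eqref{eq:MT} by a necessary and sufficient condition.

\begin{theorem}\label{thm:iff}
The following are equivalent.
\begin{itemize}
\item[(a)] For every admissible $u_0$, both $u_t$ and $Du$ are bounded on $W\times(0,\infty)$.
\item[(b)] For every admissible $u_0$, $u$ is uniformly continuous on $\ol W\times[0,\infty)$.
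\item[(c)] $S_c>0$, and $u-S_ct$ is bounded for one (equivalently, every) admissible $u_0$.
\end{itemize}
\end{theorem}

The implication from (c) to (a) comes from a gradient estimate that holds with no further hypothesis, Theorem \ref{thm:grad} below.

We next give a geometric way to verify these properties. Write $\nu(\alpha)=(\cos\alpha,\sin\alpha)$ and $\tau(\alpha)=(-\sin\alpha,\cos\alpha)$. Let $k$ be the curvature of $\partial W$, with the sign for which $k=-1/r$ on the holes, and let
\[
q(x,\alpha)=c(x)^2-\nu(\alpha)\cdot Dc(x).
\]

\begin{definition}\label{def:stable}
A \emph{stationary curve} is a solution $(x,\alpha):I\to\ol W\times\R$ to
\begin{equation}\label{eq:ODE}
x'=\tau(\alpha),\qquad\alpha'=-c(x),
\end{equation}
on a nondegenerate closed interval $I$, possibly unbounded, that meets $\partial W$ orthogonally at each endpoint of $I$. It need not be injective, and closed curves are run periodically with $I=\R$. It is \emph{stable} if
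\[
Q(\phi):=\int_I\big(\phi'^2-q\phi^2\big)\,ds-\sum_{s\in\partial I}k(x(s))\phi(s)^2\geq0
\]
for all Lipschitz $\phi:I\to\R$ with compact support.
\end{definition}

\begin{theorem}\label{thm:stable}
If no stationary curve is stable, then {\rm(a)--(c)} hold.
\end{theorem}

\begin{corollary}\label{cor:ex}
No stationary curve is stable in each of the following cases.
\begin{itemize}
\item[(i)] Condition \eqref{eq:MT} holds.
\item[(ii)] $c$ is any positive constant and $W$ is a concentric annulus.
\item[(iii)] $c$ is constant, $\Omega$ is convex, and the discs $\ol B(a_j,R_c)$, where $R_c=\sqrt{r^2+c^{-2}}$, are disjoint and contained in $\Omega$.
\end{itemize}
The radius $R_c$ is sharp in the following sense. Let $c$ be constant, $N=2$ and $m_1=-m_2$, and let $\Omega$ be convex and contain both discs $\ol B(a_j,R_c)$. Then $S_c>0$ if and only if $|a_1-a_2|>2R_c$.
\end{corollary}

As $r\to0$, the threshold $2R_c$ tends to the critical distance $2/c$ predicted in \cite{BCF}. Note also that \eqref{eq:MT} implies $S_c>0$. Thus the case of \eqref{eq:MT} together with $S_c=0$, considered in \cite[Theorem 1.7]{MT}, does not occur.

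We now turn to the growth rate when stable curves are present. We assume only that
\begin{equation}\label{eq:H}
\text{no stationary curve with }I=\R\text{ is stable}.
\end{equation}
If $|Dc|<c^2$ on $\ol W$, then $q$ is bounded below by a positive constant and \eqref{eq:H} holds. In particular, \eqref{eq:H} holds for every constant $c$, whatever $\Omega$, $r$, $a_j$ and $m_j$ are.

\begin{theorem}\label{thm:rate}
Assume \eqref{eq:H}. There is a lower semicontinuous function $\cS:\ol W\to[0,\infty)$, independent of $u_0$ and taking finitely many values, such that
\[
\lim_{t\to\infty}\frac{u(x,t)}{t}=\cS(x)\qquad\text{for every }x\in\ol W.
\]
The convergence is uniform on each compact set on which $\cS$ is constant. Moreover, $\max\cS=S_c$, and there is $C>0$ such that, for all $x\in\ol W$ and $t\geq0$,
\[
u(x,t)\leq\cS(x)t+C,\qquad\Big|\max_{\ol W}u(\cdot,t)-S_ct\Big|\leq C.
\]
\end{theorem}

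The function $\cS$ cannot be replaced by the constant $S_c$. Hence the uniform convergence in \cite[Theorem 1.3]{MT} is false if \eqref{eq:MT} is simply dropped.

\begin{proposition}\label{prop:two}
There is an example with $c\equiv1$, $\Omega$ a disc and $N=4$ in which $S_c>0$, while $u$ is bounded on a nonempty open subset of $W$.
\end{proposition}

\begin{remark}
We have not been able to remove \eqref{eq:H} from Theorem \ref{thm:rate}. The remaining case concerns only nonconstant $c$, for which steps may wind indefinitely around a stable closed curve. We also do not determine the large time profile of $u-S_ct$.
\end{remark}

\subsection{Relevant literature}
The closest works are \cite{MT} and \cite{JKMT}, whose Bernstein arguments use a multiplier that depends on the position. We keep their regularization, but let the multiplier depend also on the direction of the gradient and on the solution. An exponential of the solution is a classical multiplier in gradient estimates for graphs; see Korevaar \cite{Ko}.

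Examples with $S_c=0$, and a solution that is not uniformly Lipschitz, are in \cite{MT}. The absence of growth for a close opposite pair is due to Ohtsuka; see \cite{OTG} and \cite[Proposition 3.2]{MT}, whose barrier we use in Section \ref{sec:ex}. Single rotating spirals are studied in \cite{GIK,FIM}. For forced mean curvature flow in periodic media, it is known that different parts of a front may travel at different speeds \cite{CN,GK}.

Two further ideas in Section \ref{sec:large} have precedents. The penalized problem is a continuous-time analogue of Weinberger's recursion \cite{We}. The study of generic level sets through integral estimates for the regularized equation goes back to Evans and Spruck \cite{ES4}; see \cite{Ai,UL} for Neumann problems.

\subsection*{Organization of the paper}
Section \ref{sec:Lip} contains the gradient estimates and the proofs of Theorems \ref{thm:iff} and \ref{thm:stable}. Theorem \ref{thm:rate} is proved in Section \ref{sec:large}. Corollary \ref{cor:ex} and Proposition \ref{prop:two} are proved in Section \ref{sec:ex}.

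\subsection*{Notations}
We put $\Theta=\max_{\ol W}|D\theta|$, and extend $c$ to a positive $C^1$ function on $\R^2$ that is constant near infinity. We write $f_\tau=\tau\cdot D_xf$, $f_{\tau\nu}=\tau\cdot D_x^2f\,\nu$, and so on. Repeated indices are summed. All constants may depend on $W$, $\theta$, $c$ and $u_0$.

\section{Lipschitz regularity}\label{sec:Lip}

Choose smooth $c^\ep\to c$ in $C^1(\ol W)$ and smooth admissible $u_0^\ep\to u_0$ in $C^2(\ol W)$. For a function $y$ and $\ep\in(0,1)$, write
\[
U=y-\theta,\qquad\rho=|DU|,\qquad w=\sqrt{\ep^2+\rho^2},\qquad F^\ep[y]=w\left(\Div\frac{DU}{w}+c^\ep\right).
\]
Fix $M>0$ with $|F^\ep[u_0^\ep]|\leq M$ for all $\ep$. Let $\gamma:\R\to\R$ be smooth and nondecreasing, with $\gamma$ and $\gamma'$ bounded. We consider
\begin{equation}\label{eq:ep}
y_t+\gamma(y)=F^\ep[y]\ \text{ in }W,\qquad DU\cdot\bn=0\ \text{ on }\partial W,\qquad y(\cdot,0)=u_0^\ep .
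\end{equation}
The solution for $\gamma=0$ is denoted by $u^\ep$.

We use the following standard facts, as in \cite{MT,JKMT}.
\begin{itemize}
\item The comparison principle holds for \eqref{eq:C}; see \cite{Oh}.
\item Locally uniform limits, as $\ep\to0$, of subsolutions or supersolutions to $y_t=F^\ep[y]$ with the Neumann condition are viscosity subsolutions or supersolutions to \eqref{eq:C}.
\item Problem \eqref{eq:ep} has a classical solution, smooth for $t>0$, for as long as $Dy$ stays bounded; see \cite{Li}.
\end{itemize}
The maximum principle, applied to $y_t$, gives $|y_t|\leq M+\|\gamma\|_\infty$. It also gives $y_t\geq0$ if this holds at $t=0$.

Where $\rho>0$, we define the angle $\alpha$ by $DU=\rho\,\nu(\alpha)$, and put
\[
\sigma=\frac{\ep^2}{w^2},\qquad A=\frac{U_{\tau\tau}}{\rho},\qquad B=\frac{U_{\tau\nu}}{\rho},\qquad E=\frac{U_{\nu\nu}}{\rho}.
\]
With $(a^{ij})=I-DU\otimes DU/w^2=\tau\otimes\tau+\sigma\,\nu\otimes\nu$, we have
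\begin{gather}
\partial_\tau(\log\rho+i\alpha)=B+iA,\qquad\partial_\nu(\log\rho+i\alpha)=E+iB,\label{eq:polar}\\
F^\ep[y]=a^{ij}U_{ij}+c^\ep w=\rho A+\sigma\rho E+c^\ep w.\label{eq:Fpolar}
\end{gather}

\subsection{A weighted Bernstein estimate}
Let $\cP=\ol W\times(\R/2\pi\Z)$ and
\[
\cB=\{(x,\alpha)\,:\,x\in\partial W,\ \tau(\alpha)=\pm\bn(x)\}.
\]
The vector field of \eqref{eq:ODE} is $X=\tau\cdot D_x-c\,\partial_\alpha$. Since $\partial_\alpha\tau=-\nu$,
\begin{equation}\label{eq:X2}
X^2f=f_{\tau\tau}-2cf_{\tau\alpha}+c^2f_{\alpha\alpha}+cf_\nu-c_\tau f_\alpha .
\end{equation}

\begin{lemma}\label{lem:Bern}
Let $K,\Lambda\geq0$ and let $\Psi\in C^2(\cP)$ be positive. Assume that $\Phi=e^{K\theta}\Psi$, which is defined locally up to a constant factor, satisfies
\begin{align}
X^2\Phi+(q+\Lambda+K\inf\gamma)\Phi&>0\qquad\text{on }\cP,\label{eq:W1}\\
k\Phi-(\tau\cdot\bn)X\Phi&>0\qquad\text{on }\cB.\label{eq:W2}
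\end{align}
Then there are $C,\ep_0>0$, independent of $T$, such that for $\ep<\ep_0$ every solution to \eqref{eq:ep} on $[0,T]$ satisfies
\[
\rho\,e^{Ky-\Lambda t}\leq C\max_{\ol W\times[0,T]}e^{Ky}\qquad\text{on }\ol W\times[0,T].
\]
\end{lemma}

\begin{proof}
Let $Z=\rho\,\Psi(x,\alpha)e^{Ky-\Lambda t}$, with $Z=0$ where $\rho=0$. It suffices to find $\rho_0$ and $\ep_0$ such that, for $\ep<\ep_0$, $Z$ cannot attain its maximum at a point with $t>0$ and $\rho>\rho_0$. We compute at such a point, and write $o(1)$ for quantities that tend to $0$ as $\rho\to\infty$ and $\ep\to0$, uniformly in $T$. With $f=\log\Phi$,
\[
\log Z=\log\rho+KU+f(x,\alpha)-\Lambda t .
\]
The derivatives of $f$ of order one and two are single-valued and bounded.

On $\partial W$ the vector $\nu$ is tangential. So $\partial_\nu\log Z=0$ whether or not the point is on the boundary, that is,
\[
E+K\rho+f_\nu+f_\alpha B=0 .
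\]
At an interior point we also have
\begin{equation}\label{eq:tau}
\partial_\tau\log Z=B+f_\tau+f_\alpha A=0.
\end{equation}
At a boundary point, differentiating $DU\cdot\bn=0$ along $\partial W$ gives instead $B=-(\tau\cdot\bn)k$. Finally, $F^\ep[y]$ is bounded, so \eqref{eq:Fpolar} gives
\[
A+\sigma E+c^\ep w/\rho=O(1/\rho).
\]
Since $\sigma\leq\ep^2/\rho^2$, these relations imply, in both cases,
\begin{equation}\label{eq:hess}
A=-c+o(1),\quad B=O(1),\quad E=O(\rho),\quad\sigma\rho E=o(1),\quad\sigma E^2=o(1).
\end{equation}

\medskip\noindent{\bf Case 1: the point lies on $\partial W$.}
Then $(x,\alpha)\in\cB$, and by \eqref{eq:W2},
\[
\partial_{\bn}\log Z=(\tau\cdot\bn)(B+f_\tau+f_\alpha A)=-k+(\tau\cdot\bn)Xf+o(1)<0.
\]
This is impossible at a maximum.

\medskip\noindent{\bf Case 2: the point lies in $W$.}
Let $L=\partial_t-a^{ij}\partial_{ij}-b\cdot D$, where $b$ is the derivative of $a^{ij}U_{ij}+c^\ep w$ with respect to $DU$. Explicitly,
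\[
b=-2(1-\sigma)B\,\tau-2\sigma(1-\sigma)E\,\nu+c^\ep\frac{\rho}{w}\,\nu=-2B\tau+c\nu+o(1).
\]
Differentiating \eqref{eq:ep} gives $LU_l=c^\ep_lw-\gamma'(y)(U_l+\theta_l)$. Let $P=U_1+iU_2=\rho e^{i\alpha}$. Then $L\log P=LP/P+a^{ij}\partial_i\log P\,\partial_j\log P$. By \eqref{eq:polar} and \eqref{eq:hess},
\[
L(\log\rho+i\alpha)=c_\nu+ic_\tau-\gamma'+(B+iA)^2+\sigma(E+iB)^2+o(1).
\]
Hence
\[
L\log\rho=B^2-q-\gamma'+o(1),\qquad L\alpha=c_\tau-2cB+o(1).
\]
Next,
\[
LU=c^\ep w-\gamma-\rho\,b\cdot\nu=-\gamma+\frac{c^\ep\ep^2}{w}+2\sigma(1-\sigma)\rho E=-\gamma+o(1).
\]
The chain rule and \eqref{eq:X2} give
\begin{align*}
L\big(f(x,\alpha)\big)&=f_\alpha L\alpha-b\cdot D_xf-\big(f_{\tau\tau}+2Af_{\tau\alpha}+A^2f_{\alpha\alpha}\big)+o(1)\\
&=2B\,Xf-X^2f+o(1).
\end{align*}
By \eqref{eq:tau}, $B=-Xf+o(1)$. Adding these identities, we obtain
\[
L\log Z=-\big(X^2f+(Xf)^2+q+\Lambda+K\gamma+\gamma'\big)+o(1).
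\]
Since $X^2f+(Xf)^2=X^2\Phi/\Phi$, this is negative by \eqref{eq:W1}. But $L\log Z\geq0$ at the maximum point.
\end{proof}

\subsection{Construction of the weights}

\begin{lemma}\label{lem:weight}
{\rm(i)} There is $\Lambda_0>0$, depending only on $W$ and $c$, with the following property. For every $K\geq0$ there is a positive $\Psi\in C^2(\cP)$ such that $\Phi=e^{K\theta}\Psi$ satisfies \eqref{eq:W2} and $X^2\Phi+(q+\Lambda_0)\Phi>0$ on $\cP$.

{\rm(ii)} If no stationary curve is stable, then there is a positive $\Phi\in C^2(\cP)$ satisfying \eqref{eq:W2} and $X^2\Phi+q\Phi>0$ on $\cP$.
\end{lemma}

\begin{proof}
Let $\varphi_s$ be the $C^1$ flow of $X$ on $\R^2\times(\R/2\pi\Z)$. It suffices to construct $\Psi$ with $\Psi\in C^1$ and $X\Psi\in C^1$ near $\cP$. Indeed, $X$ has $C^1$ coefficients, so by Friedrichs' commutator lemma the mollifications $\Psi_h$ satisfy $\Psi_h\to\Psi$ and $X\Psi_h\to X\Psi$ in $C^1(\cP)$. The strict inequalities are then preserved.

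\medskip\noindent{\bf Step 1: from one orbit to a weight.}
Fix $P\in\cP$ and write $\varphi_s(P)=(x(s),\alpha(s))$. Suppose that $\phi\in C^2_c(\R)$ is nonnegative, that $\phi(0)>0$, and that for some $\Lambda\geq0$ and $\delta>0$,
\begin{equation}\label{eq:phi}
\begin{cases}
\phi''+(q+\Lambda)\phi\geq\delta\phi&\text{on a neighborhood of }\{s:x(s)\in\ol W\},\\
(\tau\cdot\bn)\phi'<k\phi&\text{at each }s\in\operatorname{supp}\phi\text{ with }\varphi_s(P)\in\cB.
\end{cases}
\end{equation}
Take a small disc $\Delta$ through $P$ transversal to $X$, and a nonnegative $\chi\in C^\infty_c(\Delta)$ with $\chi(P)>0$. The map $(s,p)\mapsto\varphi_s(p)$ is a local $C^1$ diffeomorphism on $\R\times\Delta$. Define
\[
\Phi_P(P')=\sum_{(s,p)\,:\,\varphi_s(p)=P'}\phi(s)\chi(p).
\]
Then $\Phi_P$ and $X\Phi_P$ are $C^1$, and $X$ acts on each term as $d/ds$.

If $\Delta$ is small, then by compactness \eqref{eq:phi} holds, with $\delta/2$ in place of $\delta$, along the orbit of each $p\in\Delta$. Thus $X^2\Phi_P+(q+\Lambda)\Phi_P\geq0$ on $\cP$ and $k\Phi_P-(\tau\cdot\bn)X\Phi_P\geq0$ on $\cB$. Both inequalities are strict where $\Phi_P>0$. If such a $\phi$ exists for every $P$, then finitely many of the sets $\{\Phi_P>0\}$ cover $\cP$.

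\medskip\noindent{\bf Step 2: proof of (i).}
The set $\cB$ is closed and the orbits through it cross $\partial W$ transversally. So for small $s_0>0$, $\varphi_s(P)\notin\cB$ when $0<|s|\leq s_0$. Take $\phi=e^{\beta s}(s_0^2-s^2)_+^3$, with $\beta$ chosen so that the second line of \eqref{eq:phi} holds if $P\in\cB$. Since $\phi''/\phi$ is bounded below on $(-s_0,s_0)$, the first line holds for some $\Lambda=\Lambda_P>0$.

We may assume that $\Phi_P$ is supported over a disc of radius $r/2$ centered in $\ol W$. On this disc $\theta$ has a branch $\theta_P$. Choose a finite cover as in Step 1, and put
\[
\Lambda_0=\max_P\Lambda_P,\qquad\Psi=\sum_Pe^{-K\theta_P}\Phi_P .
\]
Locally, $e^{K\theta}\Psi$ is a linear combination of the $\Phi_P$ with positive constant coefficients. This proves (i).

\medskip\noindent{\bf Step 3: proof of (ii).}
We need \eqref{eq:phi} with $\Lambda=0$. Let $I$ be the component of $\{s:x(s)\in\ol W\}$ containing $0$. No interior point of $I$ corresponds to a point of $\cB$.

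Suppose first that every endpoint of $I$ corresponds to a point of $\cB$. Then $I$ carries a stationary curve, which is not stable. Choose a large compact interval $I'\subset I$ that is a neighborhood of $0$ in $I$, and a small $\delta'>0$. Replace $k$ by $k-\delta'$ in $Q$, and impose Dirichlet conditions at the ends of $I'$ that are not ends of $I$. The first eigenvalue is then negative. The first eigenfunction $\phi_1\geq0$ satisfies $\phi_1(0)>0$,
\[
\phi_1''+q\phi_1=\mu\phi_1\ \text{ with }\mu>0,\qquad(\tau\cdot\bn)\phi_1'=(k-\delta')\phi_1\ \text{ on }\partial I\cap I'.
\]
Extend $\phi_1$ by zero beyond the Dirichlet ends, and as a solution of the equation slightly beyond the other ends. The extension satisfies $\phi_1''+q\phi_1\geq\mu\phi_1$ in the sense of distributions. Mollify it, and cut it off just beyond the ends of $I$, where $x(s)\notin\ol W$. Since $q$ is continuous, the result satisfies \eqref{eq:phi} with $\delta=\mu/2$.

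Suppose next that an endpoint $s_1$ of $I$, say the right one, does not correspond to a point of $\cB$. There is $s_2>s_1$ with $x(s_2)\notin\ol W$ and $\varphi_s(P)\notin\cB$ for $0<s\leq s_2$. Take
\[
\phi_1(s)=\sinh\big(\omega(s+s_0)_+\big),\qquad\omega^2=\|q\|_\infty+1,
\]
with $s_0>0$ small. If $P\in\cB$, then $0$ is the left end of $I$, so $\tau\cdot\bn=-1$ there. The second line of \eqref{eq:phi} then holds because $\phi_1'(0)/\phi_1(0)\to\infty$ as $s_0\to0$. We mollify $\phi_1$ and cut it off just before $s_2$.

In both cases, the sum of the $\Phi_P$ over a finite cover is the required weight.
\end{proof}

Apply Lemma \ref{lem:Bern} with $K=0$, $\Lambda=\Lambda_0$ and the weight from Lemma \ref{lem:weight}(i). For every $\gamma$ and all small $\ep$, the solution to \eqref{eq:ep} then exists for all time and satisfies
\begin{equation}\label{eq:local}
\rho\leq Ce^{\Lambda_0t}.
\end{equation}
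In particular, $u^\ep\to u$ locally uniformly, and $|u_t|\leq M$.

\begin{theorem}[Gradient estimate]\label{thm:grad}
For each $\lambda>0$ there is $C_\lambda>0$ such that $u^\lambda=u-\lambda t$ satisfies, for every $t\geq0$ and a.e.\ $x\in W$,
\[
|Du(x,t)|\leq C_\lambda\exp\left(\frac{\Lambda_0}{\lambda}\Big(\max_{\ol W\times[0,t]}u^\lambda-u^\lambda(x,t)\Big)\right).
\]
\end{theorem}

\begin{proof}
The function $y=u^\ep-\lambda t$ solves \eqref{eq:ep} with $\gamma\equiv\lambda$. Apply Lemma \ref{lem:Bern} with $K=\Lambda_0/\lambda$, $\Lambda=0$ and the weight from Lemma \ref{lem:weight}(i). Since $|Dy|\leq\rho+\Theta$, we get
\[
|De^{Ky(\cdot,t)}|\leq C\max_{\ol W\times[0,t]}e^{Ky}.
\]
This bound passes to the limit as $\ep\to0$.
\end{proof}

\subsection{Characterization of the uniform estimate}
We need one initial datum whose steps all advance.

\begin{lemma}\label{lem:data}
There are a smooth admissible $u_0$ and a smooth $2\pi$-periodic function $\beta\geq0$ with $\beta(\pi)>0$ such that $F[u_0]\geq\beta(u_0-\theta)$ wherever $D(u_0-\theta)\neq0$. At all other points, $D^2(u_0-\theta)=0$ and $\beta(u_0-\theta)=0$.
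\end{lemma}

\begin{proof}
Take a minimal spanning tree on the components of $\R^2\setminus W$, with the Euclidean distance as weight. Realize each edge by a shortest segment $\Sigma_i$. By minimality, no point of $\R^2\setminus W$ is at distance less than $|\Sigma_i|$ from both ends of $\Sigma_i$. Hence $\Sigma_i$ lies in $W$ except for its ends, where it is normal to $\partial W$.

The segments are disjoint. Indeed, two collinear segments that meet must coincide, and so must two segments with a common end. If two segments crossed, the end nearest to the crossing point would violate the property above for the other segment.

The union of $\R^2\setminus W$ and the segments is connected. So $\theta$ has a continuous branch on $\ol W\setminus\bigcup_i\Sigma_i$. Near $\Sigma_i$, choose a smooth function $d$ that vanishes exactly on $\Sigma_i$, with $Dd\neq0$, and with $Dd\cdot\bn=0$ on $\partial W$. It is obtained by patching the signed distance to the line of $\Sigma_i$ with the arclength coordinate of the projection onto $\partial W$. Near $\Sigma_i$ our branch has the form $\theta+2\pi k_i\mathbf 1_{\{d>0\}}$, with $\theta$ a local branch and $k_i\in\Z$.

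Define $u_0$ by replacing $\mathbf 1_{\{d>0\}}$ with $\eta(d/\delta)$. Here $\eta$ is smooth, equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, and has $\eta'>0$ in between. For $|d|<\delta$ the level curves of $d$ have curvature $O(\delta)$. Thus $F[u_0]\geq\frac c2|D(u_0-\theta)|$ if $\delta$ is small. Moreover, $D(u_0-\theta)\neq0$ wherever $u_0-\theta\notin2\pi\Z$. Any sufficiently small $\beta$ supported near $\pi+2\pi\Z$ will do.
\end{proof}

Let $G_s$ be the flow on $\R$ of the vector field $\beta$. It is an increasing diffeomorphism that commutes with translation by $2\pi$, and $\partial_sG_s=G_s'\beta$. For the datum of Lemma \ref{lem:data}, $\theta+G_t(u_0-\theta)$ is therefore a subsolution to \eqref{eq:C}. Also, $\theta+G_s(u-\theta)$ is a solution for each fixed $s$, because the equation is geometric. Two applications of the comparison principle give
\begin{equation}\label{eq:mono}
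u(\cdot,t+s)-\theta\geq G_s\big(u(\cdot,t)-\theta\big)\geq u(\cdot,t)-\theta\qquad\text{for }s,t\geq0.
\end{equation}
Consequently, every solution to \eqref{eq:C} is bounded below, and $S_c\geq0$.

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Clearly (a) implies (b). Theorem \ref{thm:grad} with $\lambda=S_c$ shows that (c) implies (a).

Assume (b). As in the proof of \cite[Theorem 1.3]{MT}, the comparison principle shows that $\max u(\cdot,t)+\|u_0\|_\infty$ is subadditive in $t$. Hence
\begin{equation}\label{eq:Fekete}
\max_{\ol W}u(\cdot,t)\geq S_ct-\|u_0\|_\infty .
\end{equation}
In the same way, $\min u(\cdot,t)-\|u_0\|_\infty$ is superadditive. By (b), the oscillation of $u(\cdot,t)$ is bounded. So $\min u(\cdot,t)/t\to S_c$, and $\min u(\cdot,t)\leq S_ct+\|u_0\|_\infty$. It follows that $u-S_ct$ is bounded.

Suppose that $S_c=0$, and take $u_0$ from Lemma \ref{lem:data}. Then $u(\cdot,t)$ increases to a bounded function $v$, which is continuous by (b). By \eqref{eq:mono}, $v-\theta\geq G_1(v-\theta)$. Thus $v-\theta$ omits the values $\pi+2\pi\Z$. This is impossible, since $v-\theta$ changes by $2\pi|m_1|\geq 2\pi$ along $\partial B(a_1,r)$.
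\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Apply Lemma \ref{lem:Bern} with $\gamma=0$, $K=\Lambda=0$ and the weight from Lemma \ref{lem:weight}(ii). This bounds $Du^\ep$ independently of $t$ and $\ep$, so (a) holds.
\end{proof}

\section{Large time averages}\label{sec:large}

It is enough to prove Theorem \ref{thm:rate} for one initial datum. We take the datum of Lemma \ref{lem:data} and subtract a constant, so that $u_0\leq-1$. We may assume that $u_0^\ep\leq0$. Then $u_0\leq u\leq Mt$.

For $\mu>0$, we say that $F[v]\geq\mu$ in a relatively open set $O\subset\ol W$ if $v+\mu t$ is a viscosity subsolution in $O$ to the equation and boundary condition in \eqref{eq:C}. This property is local and is preserved under maxima. It also behaves well under relabeling. If $D\theta$ has a single-valued primitive $\vartheta$ in $O$ and $g$ is smooth, then
\begin{equation}\label{eq:relabel}
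F[z]\geq\lambda\ \text{ and }\ g'\geq\mu/\lambda\quad\Longrightarrow\quad F\big[\vartheta+g(z-\vartheta)\big]\geq\mu\ \text{ in }O.
\end{equation}
Indeed, relabeling a test function in this way multiplies $F$ by $g'$.

\subsection{Subsolutions and their steps}
The next proposition provides subsolutions that can be relabeled at all heights outside a set of bounded size.

\begin{proposition}\label{prop:z}
Assume \eqref{eq:H}. There are $m\in\mathbb N$ and $C_1\geq1$ such that, for every $\lambda\in(0,M]$ and $T>0$, there is $z\in C(\ol W)$ with the following properties.
\begin{itemize}
\item[(i)] $u(\cdot,T)-\lambda T\leq z\leq u(\cdot,T)+C_1$.
\item[(ii)] $F[z]\geq\lambda$ in $\{z>1\}$.
\item[(iii)] There is a set $\cX\subset\R$, the union of $(-\infty,C_1]$ and at most $m$ closed intervals of length at most $C_1$, such that $D\theta$ has a primitive $\vartheta$ on $\{z\notin\cX\}$ with $|\vartheta|\leq C_1$.
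\end{itemize}
\end{proposition}

\begin{proof}
Let $y$ solve \eqref{eq:ep}, with $\gamma=-M$ on $(-\infty,0]$ and $\gamma=\lambda$ on $[1,\infty)$. Then $0\leq y_t\leq2M$, and so
\begin{equation}\label{eq:two}
|F^\ep[y]|\leq3M\ \text{ everywhere},\qquad F^\ep[y]\geq\lambda\ \text{ in }\{y\geq1\}.
\end{equation}
For small $\ep$, the comparison principle gives
\begin{equation}\label{eq:sand}
u^\ep-\lambda t\leq y\leq u^\ep+\|u_0\|_\infty+2\qquad\text{for }0\leq t\leq T+1.
\end{equation}
Here we used that $\gamma\leq\lambda$, and that the right side is at least $1$, where $\gamma>0$.

\medskip\noindent{\bf Step 1: an integral bound for the curvature of the level curves.}
Let $\xi=DU/w$, $H=\Div\xi+c^\ep$ and $\psi=w\log(w/\ep)\geq0$. We have $w_t=\xi\cdot D(wH-\gamma(y))$, and $\xi\cdot\bn=0$ on $\partial W$. An integration by parts gives
\[
\frac{d}{dt}\int_W\psi=\int_WDU\cdot DH-\int_W\psi H(H-c^\ep)-\int_W\Big(1+\log\frac w\ep\Big)\gamma'\,\xi\cdot Dy .
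\]
Since $\partial_i\xi_j=a^{jl}U_{il}/w$, a second integration by parts gives
\[
\int_WDU\cdot DH=\int_WDU\cdot Dc^\ep-\int_W\frac{a^{jl}U_{ij}U_{il}}{w}-\int_{\partial W}\frac{k\rho^2}{w}.
\]
Now $-H(H-c^\ep)\leq(c^\ep)^2/4$, and $w$ is bounded for $t\leq T+1$ by \eqref{eq:local}. Integrating in time, we find
\[
\int_T^{T+1}\!\!\int_{\{\rho>0\}}\frac{\sigma U_{\nu\nu}^2}{w}\leq\int_T^{T+1}\!\!\int_W\frac{a^{jl}U_{ij}U_{il}}{w}\leq C_{T,\lambda}(1+|\log\ep|).
\]
As $\sigma w\leq\ep$, the Cauchy--Schwarz inequality shows that the integral of $\sigma|U_{\nu\nu}|$ over the same set tends to $0$ with $\ep$. Also $(1-\rho/w)\rho\leq\ep$. By \eqref{eq:Fpolar} and \eqref{eq:two}, for small $\ep$ there is thus a time $t_\ep\in[T,T+1]$ at which
\begin{equation}\label{eq:L1}
\int_{\{\rho>0\}}\Big(|A+c|+1-\frac\rho w\Big)\rho\,dx\leq C_2:=3M|W|+1 .
\end{equation}

From now on, $y$ stands for $y(\cdot,t_\ep)$. By \eqref{eq:local}, along a sequence $\ep\to0$ it converges uniformly to a function $z$. Property (i) follows from \eqref{eq:sand} and $0\leq y_t\leq2M$. Property (ii) follows from \eqref{eq:two}. We prove (iii) by studying $y$ for one small $\ep$ with $|y-z|\leq1$. All constants below are independent of $\lambda$, $T$ and $\ep$.

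By Sard's theorem and the coarea formula, there is $b_0\in[0,2\pi)$ such that $\rho>0$ on $\Gamma=\{U\in b_0+2\pi\Z\}$ and
\begin{equation}\label{eq:defect}
\int_\Gamma\Big(|A+c|+1-\frac\rho w\Big)\,ds\leq C_2 .
\end{equation}
We call the components of $\Gamma$ \emph{steps}. The integral in \eqref{eq:defect}, taken over a piece of a step, is the \emph{defect} of that piece. A step is either a simple closed curve in $W$, or an arc that meets $\partial W$ only at its ends, orthogonally. We parametrize it by $x'=\tau(\alpha)$, periodically if it is closed. Then $\alpha'=A$. Since $U$ is constant along a step, $|dy/ds|\leq\Theta$ there.

\medskip\noindent{\bf Step 2: long pieces have a definite defect.}
We claim that there is $\ell>1$ with the following property. If $\ep<1/\ell$, then every parametrized piece of a step that has length $\ell$ and lies in $\{y\geq\ell\}$ has defect at least $1/\ell$.

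If not, for each $n\geq2$ there are $\ep_n<1/n$, a function $y_n$ as above (for some $\lambda$ and $T$), and a piece $(x_n,\alpha_n):[-n/2,n/2]\to\{y_n\geq n\}\times\R$ with defect less than $1/n$. A subsequence converges locally uniformly to a stationary curve $(x,\alpha)$ with $I=\R$. We show that this curve is stable, contrary to \eqref{eq:H}.

Let $\zeta_n$ be smooth, with $\zeta_n=0$ on $(-\infty,1]$, $\zeta_n=1$ on $[n,\infty)$ and $0\leq\zeta_n'\leq2/(n-1)$. Put $\xi_n=\zeta_n(y_n)DU_n/w_n$ in $W$ and $\xi_n=0$ outside. We have $DU_n\cdot Dy_n/w_n\geq-\Theta$. By \eqref{eq:two} and the boundary condition,
\[
|\xi_n|\leq1,\qquad\Div\xi_n\geq-c-o(1)\quad\text{in the sense of distributions on }\R^2 .
\]
Let $\phi\geq0$ be smooth and supported inside a compact interval $J$. For small $h>0$, consider the map
\[
(b,s)\mapsto x_n(s)+b\,\phi(s)\nu(\alpha(s)),\qquad(b,s)\in[0,h]\times J.
\]
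Its Jacobian is $\phi\,\big(\tau(\alpha_n)\cdot\tau(\alpha)-b\,c(x)\phi\big)$, which is nonnegative for large $n$. Apply Stokes' theorem to this map and a mollification of $\xi_n$, and then remove the mollification. The flux through the curve $b=h$ is at most its length. The flux through the curve $b=0$ is $\int_J\rho_n/w_n$, which tends to $|J|$. In the limit,
\[
\int_J\sqrt{(1-hc\phi)^2+h^2\phi'^2}\,ds+\int_J\int_0^hc(x+b\phi\nu)\,\phi\,(1-bc\phi)\,db\,ds\geq|J|,
\]
where $c$ without an argument means $c(x(s))$. The left side equals $|J|+\frac{h^2}{2}Q(\phi)+o(h^2)$. So $Q(\phi)\geq0$. By approximation, and since $Q(|\phi|)=Q(\phi)$, the curve is stable. This proves the claim, and we assume from now on that $\ep<1/\ell$.

\medskip\noindent{\bf Step 3: good steps.}
Call a step \emph{good} if it is an arc of length at most $\ell$ and defect at most $\eta$, where $\eta>0$ is a small constant. Good steps and stationary arcs leave $\partial W$ orthogonally and turn by at most $\|c\|_\infty s+\eta$ over a length $s$. So their lengths are bounded below, and the stationary arcs of length at most $\ell$ form a compact family in $C^1$.

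For each such stationary arc, choose a tubular chart $\Xi$. By this we mean a local $C^1$ diffeomorphism from a neighborhood of $R=[0,1]\times[-1,1]$ into $\R^2\setminus\{a_1,\dots,a_N\}$ that maps $[0,1]\times\{0\}$ onto the arc, the two vertical sides of $R$ into $\partial W$, and the points just beyond these sides out of $\ol W$. Every arc with ends on $\partial W$ that is $C^1$-close to the given one is the image under $\Xi$ of a graph over $[0,1]$ in $R$. By compactness, we can fix finitely many charts and then $\eta$ so that each good step is such an image for one of these charts.

Steps are disjoint, so the graphs that belong to one chart are ordered. We \emph{mark} the highest and the lowest of them. The number of marked steps is bounded.

Consider a path in $\ol W$ that starts on a good step and meets no marked step. It lifts under the corresponding chart $\Xi$ to the region between the two extreme graphs, because the lift can cross neither these graphs nor the vertical sides. The pull-back of $d\theta$ to $R$ is exact. Hence
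\begin{equation}\label{eq:wind}
\Big|\int d\theta\Big|\leq C\qquad\text{along every such path}.
\end{equation}

\medskip\noindent{\bf Step 4: the other steps.}
Let $p$ lie on a step that is not good, with $y(p)\geq(1+\Theta)\ell$. The part of this step within arclength $\ell$ of $p$ lies in $\{y\geq\ell\}$. We claim that its defect is at least a constant $\eta'>0$.

For an arc of length at most $\ell$, this holds by the definition of good steps. For a step longer than $\ell$, it follows from Step 2. A closed step of length at most $\pi/\|c\|_\infty$ has defect at least $\pi$, since its total turning is $\pm2\pi$. Any other closed step of length at most $\ell$ is covered a bounded number of times by a parametrized piece of length $\ell$, so Step 2 applies again.

If the values of $y$ at two such points differ by more than $2\Theta\ell$, the corresponding parts are disjoint. By \eqref{eq:defect}, the values of $y$ at all such points are covered by at most $C_2/\eta'$ closed intervals of length $4\Theta\ell$.

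\medskip\noindent{\bf Step 5: conclusion.}
Let $\cX_0$ be the union of these intervals, the half-line $(-\infty,(1+\Theta)\ell]$, the values of $y$ on the marked steps, and $\{\min y\}$. Every step that meets $\{y\notin\cX_0\}$ is good, and no marked step meets this set.

Let $d_W$ be the intrinsic diameter of $\ol W$, and suppose that $\operatorname{dist}(y(x),\cX_0)>\Theta d_W+2\pi$. Join $x$ to a minimum point of $y$ by a path of length at most $d_W$. Before this path enters $\{y\in\cX_0\}$, the function $U$ changes along it by more than $2\pi$. So the component $O$ of $\{y\notin\cX_0\}$ containing $x$ contains a point $p$ of a good step.

The bound \eqref{eq:wind} holds for all paths in $O$ that start at $p$. Running repeatedly through a loop shows that $d\theta$ is exact in $O$. Its primitive that vanishes at $p$ is then bounded by $C$. Since $|y-z|\leq1$, property (iii) holds with $\cX$ containing the closed $(\Theta d_W+2\pi+1)$-neighborhood of $\cX_0$.
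\end{proof}

\subsection{Existence of the growth rate}
Let $\cV_\mu$ be the set of continuous functions $v:\ol W\to[-\infty,\infty)$ with $F[v]\geq\mu$ in $\{v>-\infty\}$. It is closed under finite maxima and addition of constants. Put
\[
O_\mu=\bigcup_{v\in\cV_\mu}\{v>-\infty\},\qquad\cS(x)=\sup\{\mu>0:x\in O_\mu\},
\]
with $\sup\emptyset=0$. The sets $O_\mu$ are relatively open and decrease in $\mu$, so $\cS$ is lower semicontinuous.

If $v\in\cV_\mu$ and $v-C\leq u_0$, then $\max\{u,v-C+\mu t\}$ is a continuous subsolution with initial value $u_0$. Therefore
\begin{equation}\label{eq:lower}
u(x,t)\geq v(x)+\mu t-C.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Since $u\geq u_0$, \eqref{eq:lower} gives $\liminf_{t\to\infty}u(x,t)/t\geq\cS(x)$. This is uniform on compact sets where $\cS$ is constant. In particular, $\cS\leq M$.

\medskip\noindent{\bf Step 1: the upper bound.}
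Fix $\lambda\in(0,M]$ and $T>0$, and let $z$, $\cX$, $\vartheta$ be given by Proposition \ref{prop:z}. Put $L=C_1+2$. There is a constant $C_3$, depending only on $m$ and $C_1$, such that some interval $[b-L,b+L]$ with $b+L\leq C_3$ is disjoint from $\cX$.

Let $g=-\infty$ on $(-\infty,b]$. On $(b,\infty)$, let $g$ be smooth, with $g'\geq1$, $g(b+)=-\infty$ and $g(s)=s$ for $s\geq b+1$. Define
\[
v=\begin{cases}
z&\text{if }z\geq b+L,\\
\vartheta+g(z-\vartheta)&\text{if }|z-b|<L,\\
-\infty&\text{if }z\leq b-L.
\end{cases}
\]
Since $|\vartheta|\leq C_1$, the definitions agree near $\{z=b\pm L\}$. By \eqref{eq:relabel}, $v\in\cV_\lambda$. Thus $\{z\geq C_3\}\subset O_\lambda$.

By Proposition \ref{prop:z}(i), it follows that $u(x,T)\leq\lambda T+C_3$ whenever $\cS(x)<\lambda\leq M$. Letting $\lambda$ decrease to $\cS(x)$, or using $u\leq Mt$ if $\cS(x)=M$, we get
\begin{equation}\label{eq:upper}
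u(x,T)\leq\cS(x)T+C_3\qquad\text{for all }x\in\ol W,\ T>0.
\end{equation}
This proves the assertions on convergence.

\medskip\noindent{\bf Step 2: finitely many values.}
Let $s_0=\cS(x_0)>0$ and $0<\lambda<s_0/2$. We claim that, for all large $T$, the set $\cX$ associated with $\lambda$ and $T$ meets the interval
\[
J=[(s_0-2\lambda)T,\,(s_0+2\lambda)T].
\]
Suppose not. Put $\mu=s_0+\lambda$, $b_-=\min J+C_1+1$ and $b_+=\max J-C_1-1$. Consider the compact set
\[
D=\{x:z(x)\in J,\ b_-\leq z(x)-\vartheta(x)\leq b_+\}.
\]
Its relative boundary in $\ol W$ lies in the union of the sets $D_\pm=D\cap\{z-\vartheta=b_\pm\}$. By Proposition \ref{prop:z}(i),
\[
(s_0-\lambda)T-o(T)\leq z(x_0)\leq s_0T+o(T).
\]
So $x_0\in D\setminus D_-$ if $T$ is large.

On $D_+$ we have $u(\cdot,T)\geq(s_0+2\lambda)T-C$. By \eqref{eq:upper}, $\cS>\mu$ on $D_+$ for large $T$. By compactness, there is $v_1\in\cV_\mu$ that is finite on $D_+$.

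On $D$, let $v_2=\vartheta+g(z-\vartheta)$, where now $g$ is smooth on $(b_-,\infty)$, $g'\geq\mu/\lambda$, and $g(b_-)=g(b_-+)=-\infty$. Adding a constant to $v_1$, we may assume that $v_1>v_2$ on $D_+$. By \eqref{eq:relabel}, the function equal to $\max\{v_1,v_2\}$ on $D$ and to $v_1$ elsewhere belongs to $\cV_\mu$. It is finite at $x_0$. Hence $\cS(x_0)\geq\mu>s_0$, a contradiction. The claim follows.

Suppose that $\cS$ takes $m+1$ distinct positive values. For small $\lambda$ and large $T$, the corresponding intervals $J$ lie above $C_1$ and are more than $C_1$ apart. They cannot all meet $\cX$. So $\cS$ takes at most $m$ positive values.

Finally, $\cS\leq S_c$ by the definition of $S_c$. Together with \eqref{eq:upper} and \eqref{eq:Fekete}, this gives $\max\cS=S_c$ and $|\max u(\cdot,t)-S_ct|\leq C$.
\end{proof}

\section{Examples}\label{sec:ex}

We first record the barrier used in the proof of \cite[Proposition 3.2]{MT}. Let $\Sigma$ be an embedded stationary arc that meets $\partial W$ only at its ends. Call the side into which $-\nu$ points its \emph{lower} side. The arc bends away from its lower side.

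\begin{lemma}\label{lem:barrier}
Let $v(x,t)$ be lower semicontinuous. Assume that, near $\Sigma$, the function $v-\theta$ is constant in $(x,t)$ on $\Sigma$ and its lower side. Then $v$ satisfies the supersolution test for \eqref{eq:C} at every point of $\Sigma\times(0,\infty)$.
\end{lemma}

\begin{proof}
Let $\varphi$ touch $v$ from below at a point of $\Sigma\times(0,\infty)$. Then $\varphi-\theta$ has a local maximum there relative to the closed lower side. At an end of $\Sigma$, this gives $D(\varphi-\theta)\cdot\bn\geq0$. At any other point, it gives $\varphi_t=0$ and $D(\varphi-\theta)=p\nu$ with $p\geq0$. Since $x''=c\nu$ along $\Sigma$, it also gives $(\varphi-\theta)_{\tau\tau}+cp\leq0$. This is the required inequality, also when $p=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
In all three cases $\min q>0$, so a stationary curve with unbounded $I$ is not stable. Consider one with $I=[0,\ell]$.

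In case (i), \eqref{eq:MT} gives $c>2C_0$ and
\[
q\geq c^2-|Dc|>\frac{c^2}{2}+C_0c+\frac{4C_0}{K_0}>2C_0c+\frac{4C_0}{K_0}.
\]
With $\omega=\int_Ic\,ds$, we get $Q(1)<2C_0(1-\omega-2\ell/K_0)$. This is negative if $\omega\geq1$. If $\omega<1$, the chord of the curve makes an angle less than $\pi/3$ with the inner normal at $x(0)$. It ends outside the inscribed ball of diameter $K_0$ at $x(0)$. So $\ell\geq K_0/2$, and again $Q(1)<0$.

Now let $c$ be constant. The curve is an arc of a circle with radius $1/c$ and some center $P$. Let $\beta_0$ and $\beta_1$ be the values of $\arctan(k/c)$ at its ends. We claim that stability implies
\begin{equation}\label{eq:arc}
c\ell+\beta_0+\beta_1\leq0 .
\end{equation}
Let $\phi=\cos(cs+\beta_0)$. If $\phi$ had a first zero $s_1\leq\ell$, then $\phi\mathbf 1_{[0,s_1]}$ would have $Q=0$ and so would minimize $Q$. But it violates either the Euler--Lagrange equation or the natural boundary condition at $\ell$. So $c\ell+\beta_0<\pi/2$. Then
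\[
0\leq Q(\phi)=-c\,\phi(\ell)^2\big(\tan(c\ell+\beta_0)+\tan\beta_1\big),
\]
which gives \eqref{eq:arc}.

In cases (ii) and (iii), $\Omega$ is convex. By \eqref{eq:arc}, a stable arc has an end on some $\partial B(a_i,r)$, and orthogonality gives $|P-a_i|=R_c$. The other end is not on the same circle. Indeed, in that case $c\ell=2\pi-2\arctan(cr)$, and the left side of \eqref{eq:arc} equals $\pi$.

In case (ii), the other end lies on the outer circle, of radius $R>r$. This gives $|P-a_i|^2=R^2+c^{-2}$, a contradiction. In case (iii), the other end is not on another hole, since the discs $\ol B(a_j,R_c)$ are disjoint. If it lies on $\partial\Omega$, then $P$ is on a tangent line of $\partial\Omega$, so $P\notin\Omega$. This contradicts $\ol B(a_i,R_c)\subset\Omega$.

It remains to treat the opposite pair. If $|a_1-a_2|>2R_c$, then $S_c>0$ by (iii) and Theorem \ref{thm:stable}. Otherwise, choose $P$ with $|P-a_1|=|P-a_2|=R_c$. The circle $\partial B(P,1/c)$ is orthogonal to both holes. Let $\Sigma$ be its arc between the holes in a sector $a_1Pa_2$ of angle at most $\pi$. Each point of $\Sigma$ is at distance less than $R_c$ from the segment $[a_1,a_2]$, so $\Sigma\subset\Omega$ by convexity. The same holds for the reflection of $\Sigma$ in the line $a_1a_2$.

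Since $m_1=-m_2$, $\theta$ has a bounded branch on the complement of either arc. With both arcs run from $a_1$ to $a_2$, the jump of this branch from right to left is the same, and the arcs bend in opposite directions. So for one of them the branch is smaller on the lower side. By Lemma \ref{lem:barrier}, its lower semicontinuous envelope is a stationary supersolution. Hence $u$ is bounded and $S_c=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $c\equiv1$, $\Omega=B(0,10)$ and $a_1=0$. Let $a_2,a_3,a_4$ be the vertices of an equilateral triangle with side $4r$ and center $(7,0)$, where $r<1$ is small. The strengths $m_j\neq0$ are arbitrary.

We first show that $S_c>0$. For $r\leq s<5$, put
\[
\psi(s)=\frac\pi2\cdot\frac{s-r}{5-r},\qquad v_0(s)=-|m_1|\int_r^s\frac{\tan\psi(s')}{s'}\,ds' .
\]
Then $v_0'(r)=0$, and $v_0(s)\to-\infty$ as $s\to5$. The function $\theta-m_1\arg x$ has a smooth branch on $\ol B(0,5)$. Let $v$ be the sum of this branch and $v_0(|x|)$ for $r\leq|x|<5$, and let $v=-\infty$ elsewhere. With $s=|x|$,
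\[
F[v]=\frac{|m_1|}{s\cos\psi}\left(1-\frac{(s\sin\psi)'}{s}\right)\geq\frac{|m_1|}{5}\Big(1-\frac\pi4\Big)=:\mu>0 .
\]
So $v\in\cV_\mu$, and $S_c\geq\mu$ by \eqref{eq:lower}.

Next, join each two of the holes at $a_2,a_3,a_4$ by the short arc of radius $1$ that is orthogonal to both and whose center lies on the side away from the third hole. As $r\to0$, after rescaling by $1/r$, these arcs converge in $C^1$ to the parts of the sides of the triangle outside the holes. For small $r$ they are therefore disjoint. Together with the three holes, they bound a simply connected compact set $D\subset\ol W$ with nonempty interior. The set $D$ lies on the lower side of each arc.

Let $\vartheta$ be a branch of $\theta$ on $D$ with $\vartheta\geq u_0$. Since $u$ is bounded below, there is $C>0$ with $u+C>\vartheta$ on $D\times[0,\infty)$. The function equal to $\vartheta$ on $D$ and to $u+C$ elsewhere is lower semicontinuous. It is a supersolution by Lemma \ref{lem:barrier}. Hence $u\leq\vartheta$ on $D$ for all time.
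\end{proof}

\begin{thebibliography}{99}

\bibitem{Ai} S. Aimi, \emph{Level set mean curvature flow with Neumann boundary conditions}, arXiv:2103.16386.

\bibitem{BCF} W. K. Burton, N. Cabrera, F. C. Frank, \emph{The growth of crystals and the equilibrium structure of their surfaces}, Philos. Trans. Roy. Soc. London Ser. A 243 (1951), 299--358.

\bibitem{CN} A. Cesaroni, M. Novaga, \emph{Long-time behavior of the mean curvature flow with periodic forcing}, arXiv:1110.2702.

\bibitem{ES4} L. C. Evans, J. Spruck, \emph{Motion of level sets by mean curvature. IV}, J. Geom. Anal. 5 (1995), 77--114.

\bibitem{FIM} N. Forcadel, C. Imbert, R. Monneau, \emph{Steady state and long time convergence of spirals moving by forced mean curvature motion}, arXiv:1404.2002.

\bibitem{GK} H. Gao, I. Kim, \emph{Head and tail speeds of mean curvature flow with forcing}, arXiv:1809.09343.

\bibitem{GIK} Y. Giga, N. Ishimura, Y. Kohsaka, \emph{Spiral solutions for a weakly anisotropic curvature flow equation}, Adv. Math. Sci. Appl. 12 (2002), 393--408.

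\bibitem{JKMT} J. Jang, D. Kwon, H. Mitake, H. V. Tran, \emph{Level-set forced mean curvature flow with the Neumann boundary condition}, arXiv:2108.01244.

\bibitem{Ko} N. Korevaar, \emph{An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation}, Proc. Sympos. Pure Math. 45, Part 2 (1986), 81--89.

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{MT} H. Mitake, H. V. Tran, \emph{Asymptotic growth rate of solutions to level-set forced mean curvature flows with evolving spirals}, arXiv:2312.08362.

\bibitem{Oh} T. Ohtsuka, \emph{A level set method for spiral crystal growth}, Adv. Math. Sci. Appl. 13 (2003), 225--248.

\bibitem{OTG} T. Ohtsuka, Y.-H. R. Tsai, Y. Giga, \emph{Growth rate of crystal surfaces with several dislocation centers}, Cryst. Growth Des. 18 (2018), 1917--1929.

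\bibitem{UL} A. Ullrich, T. Laux, \emph{Generic level sets in mean curvature flow are BV solutions}, arXiv:2301.01097.

\bibitem{We} H. F. Weinberger, \emph{Long-time behavior of a class of biological models}, SIAM J. Math. Anal. 13 (1982), 353--396.

\end{thebibliography}

\end{document}
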